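\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\symb}{\operatorname{symb}}

\begin{document}

\begin{center}
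{\bf\Large On link invariants of finite and of real nilpotent gauge theories}

\medskip
{\bf\Large via Milnor's longitudes and the Kontsevich integral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Nicosanti, Putrov and Quenta-Raygada conjectured that one polynomial governs two families of link invariants attached to a nilpotent Lie algebra $\g$: the Dijkgraaf-Witten invariants of the $p$-groups $\exp(\g\otimes\F_p)$, and the Chern-Simons invariants of the real cotangent algebra $T^*\g$. We prove this for every link, every nilpotency class $c$ and every prime $p>c$, with Chern-Simons theory defined by the Kontsevich integral. The polynomial is written explicitly in terms of longitudes. We also show that the finite invariants at infinitely many primes determine it up to a change of variables.
\end{abstract}

\section{Introduction}

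Let $G$ be a finite group and $L$ a framed oriented link in a closed oriented 3-manifold $M$. A line operator in the gauge theory of Dijkgraaf and Witten \cite{DW} is given by a conjugacy class of $G$ and an irreducible character of its centralizer. These data define a function $\chi$ on commuting pairs in $G$. If the components $L_1,\dots,L_m$ are colored by $\chi_1,\dots,\chi_m$, the invariant is
\begin{equation}\label{DW}
\langle L\rangle_G:=\sum_{f\in\Hom(\pi_1(M\setminus L),\,G)}\ \prod_{i=1}^m\chi_i\bigl(f(m_i),f(\lambda_i)\bigr),
\end{equation}
where $(m_i,\lambda_i)$ is a meridian-longitude pair of $L_i$. Chern-Simons theory, in contrast, starts from a real Lie algebra with an invariant metric. Its link invariants are given perturbatively by the Kontsevich integral \cite{BN,LM1}.

Nicosanti, Putrov and Quenta-Raygada \cite{NPQ} compared the two theories in the nilpotent case. A Lie algebra $\g$ over $\Z$ of class $c$ gives a finite group $G=\exp(\g\otimes\F_p)$ for each prime $p>c$. It also gives a real metric Lie algebra $T^*\g_\R=\g_\R\ltimes\g_\R^*$. In both theories the line operators are labelled by coadjoint orbits of $T^*\g$, and so by a magnetic and an electric charge. They conjectured \cite[Conjecture 6.1]{NPQ} that the expectation values in the two theories have the same form, and are governed by one polynomial in the charges and in some auxiliary variables. They tested this for the Heisenberg algebra and for the four-dimensional filiform algebra. They also showed that, for groups of class $c$, the invariant \eqref{DW} of a Brunnian link with $c+1$ components is determined by its Milnor invariants.

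This paper proves the conjecture for all links and all $\g$. Write $L\subset S^3$ as the closure of a string link, and express its longitudes as words $w_i$ in the meridians, modulo commutators of length $c+1$. The polynomial is
\begin{equation}\label{P}
P(X,\xi)=\sum_{i}\xi_i\bigl(\log w_i(e^{X_1},\dots,e^{X_n})\bigr),\qquad (X_i,\xi_i)\in\g\oplus\g^*.
\end{equation}
For the colors given by orbits $\OO_1,\dots,\OO_n$, the two invariants are
\begin{equation}\label{two}
\prod_i|\OO_i|^{-1/2}\sum_{\OO_1\times\dots\times\OO_n}e^{2\pi iP/p}
\qquad\text{and}\qquad
\int_{\OO_1\times\dots\times\OO_n}e^{iP}\,d\mu .
\end{equation}
The auxiliary variables are the parameters along the orbits (Corollary \ref{conj}).

The first formula has a short proof, and it extends to links in any closed oriented 3-manifold (Theorem \ref{finite}). The second needs more work, and also an interpretation. The representations involved are infinite-dimensional, so that their traces diverge, and the comparison in \cite{NPQ} is made up to normal\-iz\-ation. We give two exact statements, in our own coordinates and normal\-iz\-ation. First, the Chern-Simons integrand obtained from the Kontsevich integral equals $e^{iP}$ after a polynomial change of variables which preserves the orbits and their measures (Theorem \ref{kont}). This statement involves no regularization. Second, the Kontsevich integral sums to a unitary operator, whose trace against every Schwartz function is given by a convergent version of the integral in \eqref{two} (Theorem \ref{trace}). One consequence is that, for almost all $p$, the invariant \eqref{DW} is an exponential sum of the tree part of the Kontsevich integral reduced modulo $p$.

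We then prove a converse, which goes beyond the conjecture. Two links have the same invariants for all groups of exponent $p$ and class at most $c$, for infinitely many $p$, if and only if their polynomials are related by changes of variables of the above kind (Theorem \ref{rigid}). Thus the finite theories determine the real integrand, and conversely.

Several ideas come from earlier work. The description of the link group modulo its lower central series is due to Milnor \cite{Mil} and Stallings \cite{Sta}. Habegger and Masbaum \cite{HM} discovered that the tree part of the Kontsevich integral encodes Milnor's invariants; see also \cite{AET,Mas}. Our key Lemma \ref{key} is a version of their result, and its proof uses their device of adding a strand. We include the proof because we need an exact formula with framings. The evaluation of trees in $T^*\g$ appears in the work of Bar-Natan and Dancso \cite{BD}.

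Section 2 states the results, and Section 3 treats the finite theory. Section 4 computes the Kontsevich integral. Section 5 proves the trace formula and the converse, and Section 6 contains examples.

\medskip
\noindent{\bf Notation and convention.}
We fix $c\ge1$ and put $\RR=\Z[1/c!]$. All Lie algebras are nilpotent of class at most $c$. Over an $\RR$-algebra such a Lie algebra $\g$ has a group $\exp\g$, defined by the Baker-Campbell-Hausdorff formula. For $p>c$, every finite group of exponent $p$ and class at most $c$ arises in this way from a Lie algebra over $\F_p$ \cite{Khu}. The symbol $\F_q$ denotes a finite field of characteristic $p>c$, and $\psi$ is a nontrivial additive character of it. Operations on $n$-tuples are taken componentwise. We write $g\cdot X=(\Ad_{g_i}X_i)_i$ and $\xi(Y)=\sum_i\xi_i(Y_i)$. Paths are composed from left to right. Dijkgraaf-Witten theories are untwisted, as in \cite{NPQ}.

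\section{Results}

We review the line operators in \S\ref{s21} and define the polynomial in \S\ref{s22}. The theorems are stated in \S\ref{s23}--\ref{s25}.

\subsection{Review of cotangent algebras and their orbits}\label{s21}

Let $\g$ be a finite-dimensional Lie algebra over a field in which $c!$ is invertible. Put
\[ G=\exp\g,\qquad \dd=T^*\g=\g\ltimes\g^*,\qquad D=\exp\dd=G\ltimes\g^*. \]
The algebra $\dd$ also has class at most $c$. We identify it with its dual by the invariant metric $\langle (X,\xi),(Y,\eta)\rangle=\xi(Y)+\eta(X)$. The group $D$ acts by
\[ g\cdot(X,\xi)=(\Ad_gX,\ \xi\circ\Ad_g^{-1}),\qquad \eta\cdot(X,\xi)=(X,\ \xi+\eta\circ\ad X). \]
Let $\g_X=\ker\ad X$. The centralizer of $e^X$ is $G_X=\exp\g_X$, and the forms $\eta\circ\ad X$ make up the annihilator $\g_X^\perp$. Hence an orbit $\OO\subset\dd$ projects onto an adjoint orbit $C\subset\g$, and its fiber over $X\in C$ is
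\begin{equation}\label{fiber}
\OO_X=\{\xi\in\g^*\mid \xi|_{\g_X}\in\Omega\}
\end{equation}
for one coadjoint orbit $\Omega$ of $G_X$.

Over $\F_q$, the orbit method \cite{Kaz,BS} says that the irreducible characters of $G_X$ are the functions
\begin{equation}\label{orbitmethod}
e^Y\longmapsto|\Omega|^{-1/2}\sum_{\zeta\in\Omega}\psi(\zeta(Y)),
\end{equation}
one for each $\Omega$. So the line operators correspond to the orbits $\OO$, as in \cite{NPQ}. The function $\chi_\OO(e^X,e^Y)$ used in \eqref{DW} is defined to be \eqref{orbitmethod} if $X\in C$ and $[X,Y]=0$, and to be zero otherwise. The functions $\chi_\OO$ form a basis of the conjugation-invariant functions on commuting pairs.

Over $\R$, we use the following facts from Kirillov's theory \cite{CG}. The orbit $\OO$ determines an irreducible unitary representation $\pi_\OO$ of $D$. It is realized on the $L^2$-sections of a $G$-equivariant Hilbert bundle over $C$, by
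\begin{equation}\label{mackey}
(\pi_\OO(g)\Psi)(X)=g\,\Psi(g^{-1}\cdot X),\qquad (\pi_\OO(e^\eta)\Psi)(X)=e^{i\eta(X)}\Psi(X).
\end{equation}
For a Schwartz function $h$ on $D$, the operator $\pi_\OO(h)$ is of trace class, and
\begin{equation}\label{kirillov}
\Tr\pi_\OO(h)=\int_\OO\Bigl(\int_\dd h(e^y)e^{i\langle\varphi,y\rangle}dy\Bigr)d\mu(\varphi).
\end{equation}
Here $\mu$ is a tempered invariant measure on $\OO$. All this applies equally to $\g^n$ and to a product of orbits.

\subsection{The polynomial of a string link}\label{s22}

Let $\sigma\subset D^2\times[0,1]$ be a framed string link with $n$ strands, oriented upward. Every framed oriented link in $S^3$ is the closure of such a string link. Choose a base point in $D^2$ to the left of the endpoints. Let $\kappa_i$ be the path in $D^2$ which runs from the base point, in front of the first $i-1$ endpoints, to a point just left of the $i$-th one. Let $\gamma_0$ be the vertical path over the base point.

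Denote by $\Pi$ the fundamental group of the exterior of $\sigma$. The {\it meridian} $m_i\in\Pi$ follows $\kappa_i$ in the bottom disk, circles the $i$-th strand with linking number $+1$, and returns. The {\it longitude} $\lambda_i\in\Pi$ follows $\kappa_i$ in the bottom disk, the framed parallel of the $i$-th strand, $\kappa_i^{-1}$ in the top disk, and finally $\gamma_0^{-1}$. The top meridians are $\lambda_i^{-1}m_i\lambda_i$. Therefore the group of the closure of $\sigma$ is the quotient of $\Pi$ by the relations $[m_i,\lambda_i]=1$.

Let $F$ be the free group on the $m_i$. By Stallings' theorem \cite{Sta}, the map $F\to\Pi$ is an isomorphism modulo each term $\Gamma_k$ of the lower central series. Choose words $w_i\in F$ with $w_i\equiv\lambda_i$ modulo $\Gamma_{c+1}\Pi$.

For an $\RR$-algebra $K$, let $\LL_K$ be the free nilpotent Lie algebra of class $c$ on $x_1,\dots,x_n$. We regard its elements as Lie polynomials.

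\begin{defn}
For a tuple $\Lambda\in\LL_K^n$, define a polynomial function on $\dd^n$ by
\[ P_\Lambda(X,\xi)=\xi(\Lambda(X)). \]
Let $\JJ_\Lambda\subset\LL_K$ be the ideal generated by the $[x_i,\Lambda_i]$. The tuple of $\sigma$ is
\[ \Lambda(\sigma)_i=\log w_i(e^{x_1},\dots,e^{x_n})\in\LL_\RR, \]
and we write $P_\sigma=P_{\Lambda(\sigma)}$. This is the polynomial \eqref{P}.
\end{defn}

\begin{defn}\label{moves}
Two tuples in $\LL_K^n$ are {\it $K$-equivalent} if they are joined by a finite sequence of the following moves $\Lambda\mapsto\Lambda'$ and their inverses.
\begin{itemize}
\item[(I)] $\Lambda'_i=\Ad_{u_i}^{-1}\Lambda_i(u\cdot x)$ for all $i$, where $u\in(\exp\LL_K)^n$.
\item[(II)] $\Lambda'_i\equiv\Lambda_i$ modulo $\JJ_\Lambda$ for all $i$.
\end{itemize}
\end{defn}

\begin{prop}\label{change}
Let $\Lambda$ and $\Lambda'$ be $K$-equivalent, and let $\g$ be defined over a field $k$ which is a $K$-algebra. Then $P_{\Lambda'}=P_\Lambda\circ\tau$ for a polynomial automorphism $\tau$ of $\dd^n$ which maps every product of orbits onto itself. If $k=\R$, then $\tau$ preserves the measure $\mu$ on each such product.
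\end{prop}

\subsection{Results on the Dijkgraaf-Witten invariant}\label{s23}

Let $L$ consist of the first $m$ components of the closure of $\sigma$. Let $M$ be obtained from $S^3$ by surgery on the other $n-m$ components. Every pair $(M,L)$ arises in this way.

\begin{thm}\label{finite}
Let $\g$ be a Lie algebra over $\F_q$. Color $L$ by orbits $\OO_1,\dots,\OO_m$, and put $\OO_j=\dd$ for $j>m$. Then
\[ \langle L\rangle_G=\prod_{i=1}^n|\OO_i|^{-1/2}\sum_{\varphi\in\OO_1\times\dots\times\OO_n}\psi\bigl(P_\sigma(\varphi)\bigr). \]
\end{thm}

From now on $M=S^3$ and $m=n$, and $\OO$ denotes a product $\OO_1\times\dots\times\OO_n$.

\subsection{Results on the Chern-Simons invariant}\label{s24}

Let $Z$ be the framed Kontsevich integral of parenthesized tangles, constructed from a rational even associator. It takes values in spaces of Jacobi diagrams. In a product $TT'$ we place $T$ below $T'$, and we multiply along each strand in the order of its orientation. The following properties are standard \cite{LM1,LM2,HM}.
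\begin{itemize}
\item[(Z1)] $Z$ respects stacking and juxtaposition, and its values are group-like. A crossing of two upward strands which are bracketed together has value $\exp(\pm t/2)$, where $t$ is a chord.
\item[(Z2)] $Z$ commutes with deleting a strand and with doubling a strand.
\item[(Z3)] The Kontsevich integral of the closure of $\sigma$ is the closure of $Z(\sigma)\Delta^{(n)}(\nu)$. Here $\nu$ is the value of the $0$-framed unknot, and $\Delta^{(n)}$ replaces a strand by $n$ parallel ones.
\item[(Z4)] The alternating sum of $Z$ over the resolutions of $k$ double points is a sum of diagrams having a chord at each double point. In particular it has degree at least $k$.
\end{itemize}
We give both ends of $\sigma$ the same fixed parenthesization.

Let $\g$ be defined over $\Q$ or $\R$. Grade $\dd$ by placing $\g$ in degree $0$ and $\g^*$ in degree $1$. The weight system of $\dd$ \cite{BN} sends a diagram of degree $k$ on $n$ strands to an element of degree $k$ in $U(\dd)^{\otimes n}$. Denote the image of $Z(\sigma)$ by $z(\sigma)=\sum_kz_k$. We will see that $\nu$ is sent to $1$. So by (Z3) the Chern-Simons expectation value of $L$ is the trace of $\sum_k\hbar^kz_k$ in $\pi_\OO$. We take $\hbar=-i$. Other real levels give the same theory, since rescaling $\g^*$ is an automorphism of $\dd$ which rescales the metric.

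Let $\symb:U(\dd)^{\otimes n}\to S(\dd^n)$ be the inverse of symmetrization. We regard its values as polynomials in $(X,\xi)\in\dd^n$. By \eqref{kirillov}, the trace of an element $b$ is formally the integral of $\symb(b)(i\varphi)$ over $\OO$. We therefore define the {\it Chern-Simons integrand} to be the formal series
\[ I_\sigma(\varphi)=\sum_k(-i)^k\symb(z_k)(i\varphi). \]

\begin{thm}\label{kont}
There is a tuple $Y(\sigma)\in\LL_\Q^n$, which is $\Q$-equivalent to $\Lambda(\sigma)$, such that for every $\g$
\[ \symb z(\sigma)=\exp W_\sigma,\qquad\text{where } W_\sigma=P_{Y(\sigma)}. \]
Consequently, over $\R$ we have $I_\sigma=e^{iW_\sigma}=e^{iP_\sigma}\circ\tau$, where $\tau$ is a polynomial automorphism of $\dd^n$ preserving every $\OO$ and its measure.
\end{thm}

The polynomial $W_\sigma$ is the value in $\dd$ of the connected tree diagrams in the symmetrized Kontsevich integral.

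We next give a convergent form of this result. Let $\mathcal S$ be the space of Schwartz functions on $\g^n\times G^n$. An element $H\in\mathcal S$ acts in $\pi_\OO$ by
\[ (\pi_\OO(H)\Psi)(X)=\int_{G^n}H(X,g)\,g\,\Psi(g^{-1}\cdot X)\,dg. \]
A Fourier transform along $(\g^*)^n$ identifies $\mathcal S$ with the Schwartz convolution algebra of $D^n$. In \S\ref{s51} we sum the series $\sum_k(-i)^kz_k$ to a unitary operator $U_\sigma$. Put $\ell=\exp\Lambda(\sigma)$.

\begin{thm}\label{trace}
There is an automorphism $\alpha$ of $\mathcal S$, which acts in every $\pi_\OO$ as conjugation by a unitary operator, such that for all $\OO$ and all $H\in\mathcal S$
\[ \Tr\bigl(U_\sigma\,\pi_\OO(\alpha H)\bigr)=\int_\OO\Bigl(\int_{G^n}H\bigl(\ell(X)^{-1}\cdot X,\,g\bigr)\,e^{i\xi(\log(\ell(X)g))}\,dg\Bigr)d\mu(X,\xi). \]
The inner integral is a Schwartz function on $\dd^n$.
\end{thm}

The identity operator corresponds to $H(X,g)=\delta_1(g)$, and for this $H$ the inner integral is exactly $e^{iP_\sigma}$. Thus Theorem \ref{trace} gives the integral in \eqref{two} a meaning as a trace distribution.

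\subsection{The correspondence and its converse}\label{s25}

Let $\g$ be a Lie algebra over $\RR$ which is free of rank $r$. Introduce charges $\varphi_i\in\dd$ and auxiliary variables $y_i\in\dd$, and put
\[ \mathcal P(\varphi;y)=P_\sigma\bigl(e^{\ad y_1}\varphi_1,\dots,e^{\ad y_n}\varphi_n\bigr). \]
This is a polynomial with coefficients in $\RR$. The next corollary is the correspondence conjectured in \cite{NPQ}.

\begin{cor}\label{conj}
Color the $i$-th component of $L$ by the orbit $\OO_i$ of $\varphi_i$.
\begin{itemize}
\item[(a)] Over every field $\F_q$ of characteristic $p>c$,
\[ \langle L\rangle_G=\frac{\prod_i|\OO_i|^{1/2}}{q^{2rn}}\sum_{y\in\dd^n}\psi\bigl(\mathcal P(\varphi;y)\bigr). \]
\item[(b)] Over $\R$, the Chern-Simons expectation value is the integral of $e^{i\mathcal P(\varphi;y)}$ over $y$ modulo the stabilizer of $\varphi$, in the sense of Theorems \ref{kont} and \ref{trace}.
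\item[(c)] For all but finitely many $p$, Theorem \ref{finite} remains true with $P_\sigma$ replaced by $W_\sigma$.
\end{itemize}
\end{cor}

\begin{proof}
The map $y\mapsto e^{\ad y}\varphi$ identifies $\OO$ with the quotient of $D^n$ by the stabilizer of $\varphi$. Over $\F_q$ its fibers have equal size, so (a) follows from Theorem \ref{finite}. Over $\R$, Lebesgue measure in $y$ is a Haar measure on $D^n$, and $\mu$ is a multiple of the quotient measure. This gives (b). Finally, $Y(\sigma)$ and $\Lambda(\sigma)$ are equivalent over $\Z[1/N]$ for some $N$, and (c) follows from Proposition \ref{change}.
\end{proof}

\begin{thm}\label{rigid}
Let $L$ and $L'$ be the closures of framed string links $\sigma$ and $\sigma'$ with $n$ strands. The following conditions are equivalent.
\begin{itemize}
\item[(i)] For infinitely many $p$, we have $\langle L\rangle_G=\langle L'\rangle_G$ for all finite groups $G$ of exponent $p$ and class at most $c$, and for all colors.
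\item[(ii)] The same holds for all but finitely many $p$.
\item[(iii)] The tuples $Y(\sigma)$ and $Y(\sigma')$ are $\Q$-equivalent.
\item[(iv)] The tuples $Y(\sigma)$ and $Y(\sigma')$ are $\R$-equivalent.
\end{itemize}
\end{thm}

In particular, the $\Q$-equivalence class of $\Lambda(\sigma)$ depends only on $L$. Moreover, under (i) the Chern-Simons integrands of $L$ and $L'$ differ, for every $\g$, by a change of variables preserving the orbits and their measures.

\section{Proofs of Proposition \ref{change} and Theorem \ref{finite}}

For $s\in(\exp\LL_K)^n$, put $T_s(x)=s(x)^{-1}\cdot x$. The equation $T_s(x)=x'$ can be rewritten as $x=s(x)\cdot x'$. It is solved by iteration, each step gaining one degree. Hence $T_s$ is invertible, and its inverse is $T_{s'}$, where $s'(x')=s(x)^{-1}$.

Over $\R$ we use the following description of $\mu$. All groups involved are unimodular. So $\mu$ is the integral, over the invariant measure on $C=C_1\times\dots\times C_n$, of measures $\mu_X$ on the fibers $\OO_X$, and $g_*\mu_X=\mu_{g\cdot X}$. Each $\mu_X$ is invariant under translation by $\g_X^\perp=\bigoplus_i\g_{X_i}^\perp$. It is therefore an integral of Lebesgue measures on cosets of $\g_X^\perp$.

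\begin{lem}\label{vol}
Over $\R$, the map $T_s$ preserves the invariant measure on $C$.
\end{lem}

\begin{proof}
Let $S=\log s$. The isotopy $T_{\exp(tS)}$ has velocity field $X\mapsto[a_t(X),X]$, where $a_t=-S\circ T_{\exp(tS)}^{-1}$ is a tuple of Lie polynomials. For constant $Y\in\g^n$ the field $[Y,X]$ has divergence zero. So the divergence of the velocity field is the trace of $Y\mapsto(da_t)_X([Y,X])$. This endomorphism of $\g^n$ raises the lower central filtration, and its trace vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{change}]
It suffices to consider one move. For move (I), put $\tau(X,\xi)=u(X)\cdot(X,\xi)$. Then $P_\Lambda\circ\tau=P_{\Lambda'}$, and $\tau$ preserves orbits. It covers the invertible map $T_v$, where $v(x)=u(x)^{-1}$, and it acts on each fiber by a group element. So $\tau$ has a polynomial inverse, and it preserves $\mu$ by Lemma \ref{vol}.

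For move (II), write
\[ \Lambda'_j=\Lambda_j+\sum_iB_{ji}\,[x_i,\Lambda_i], \]
where the $B_{ji}$ are noncommutative polynomials in $\ad x_1,\dots,\ad x_n$. Define $\tau(X,\xi)=(X,\xi')$ by
\[ \xi'_i=\xi_i+\sum_j\xi_j\circ B_{ji}(X)\circ\ad X_i. \]
Then $P_\Lambda\circ\tau=P_{\Lambda'}$. For fixed $X$, the map $\xi\mapsto\xi'$ is linear and unipotent, so $\tau$ has a polynomial inverse. Since $\xi'-\xi\in\g_X^\perp$, it maps each coset of $\g_X^\perp$ to itself by an affine map of determinant one. By \eqref{fiber} it preserves $\OO$ and $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We first claim that, for an orbit $\OO_i$ and for {\it all} $X,Y\in\g$,
\begin{equation}\label{char}
\chi_{\OO_i}(e^X,e^Y)=|\OO_i|^{-1/2}\sum_{\xi:\,(X,\xi)\in\OO_i}\psi(\xi(Y)).
\end{equation}
Both sides vanish if $X\notin C_i$. Otherwise the sum runs over a union of cosets of $\g_X^\perp$, so it vanishes unless $Y\in\g_X$. We have $|\g_X^\perp|=|C_i|$, and hence $|\OO_i|=|C_i|^2|\Omega|$. Thus for $Y\in\g_X$ the right side is \eqref{orbitmethod}. This proves the claim. If we replace $\OO_i$ by $\dd$, the right side of \eqref{char} is $1$ for $Y=0$ and is $0$ otherwise.

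By Stallings' theorem, homomorphisms $\Pi\to G$ correspond bijectively to tuples $X\in\g^n$, with $m_i\mapsto e^{X_i}$ and $\lambda_i\mapsto e^{\Lambda(\sigma)_i(X)}$. Such a homomorphism factors through $\pi_1(M\setminus L)$ exactly when the images of $m_i$ and $\lambda_i$ commute for $i\le m$, and the image of $\lambda_j$ is trivial for $j>m$. Substitute $(X_i,\Lambda(\sigma)_i(X))$ into the right side of \eqref{char} and multiply over $i=1,\dots,n$. The product vanishes unless these conditions hold, and then it is the summand in \eqref{DW}. Summing over $X$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{kont}}

In \S\ref{s41} we show that $z(\sigma)$ is a normally ordered exponential. In \S\ref{s42} we state a key lemma which relates it to the longitudes, and we deduce the theorem. The key lemma is proved in \S\ref{s43}.

All Lie polynomials in this section have rational coefficients and do not depend on $\g$. An identity between them may be checked by taking $\g=\LL_\Q$.

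\subsection{Normally ordered exponentials}\label{s41}

The subalgebra $A=S(\g^*)^{\otimes n}$ of $U(\dd)^{\otimes n}$ is the algebra of polynomial functions of $X\in\g^n$. By the Poincar\'e-Birkhoff-Witt theorem, multiplication identifies $U(\dd)^{\otimes n}$ with $A\otimes U(\g^n)$ as a vector space. We complete both with respect to the degree in $A$.

Let $(E_a)$ be a basis of $\g^n$. For $S\in\LL_\Q^n$ write $S(X)=\sum_aS^a(X)E_a$. With $s=e^S$, define elements of the completion of $U(\dd)^{\otimes n}$ by
\[ \rho(S)=\sum_aS^a(X)E_a,\qquad N(s)=\sum_{k\ge0}\frac1{k!}\sum_{a_1,\dots,a_k}S^{a_1}(X)\cdots S^{a_k}(X)\,E_{a_1}\cdots E_{a_k}. \]
Thus $N(s)$ is the element $s(X)$ of $A\,\widehat\otimes\,U(\g^n)$, with all functions written on the left. Let $\GG$ be the set $(\exp\LL_\Q)^n$ with the product
\[ (s*s')(x)=s(x)\,s'(T_sx). \]
We have $T_{s*s'}=T_{s'}\circ T_s$, so the product is associative. The solution of $T_s(x)=x'$ given in \S3 provides a right inverse of $s$. Hence $\GG$ is a group.

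\begin{lem}\label{normal}
For $f\in A$ and $s,s'\in\GG$ we have
\[ N(s)f=(f\circ T_s)N(s),\qquad N(s)N(s')=N(s*s'). \]
For every $S\in\LL_\Q^n$ there is $s\in\GG$ with $\exp\rho(S)=N(s)$.
\end{lem}

\begin{proof}
For $b\in U(\g^n)$ we have $bf=\sum(b_{(1)}f)\,b_{(2)}$, where $Y\in\g^n$ acts on $f$ as the derivative of $f(e^{-tY}\cdot X)$ at $t=0$. The element $s(X)$ is group-like over the completion of $A$. This gives the first formula, and the second follows from it.

For the last claim, solve
\[ s_t^{-1}\,\partial_ts_t=S(T_{s_t}x),\qquad s_0=1, \]
degree by degree in $\LL_{\Q[t]}^n$. By the first formula, $\partial_tN(s_t)=N(s_t)\rho(S)$. Hence $N(s_t)=\exp(t\rho(S))$.
\end{proof}

\begin{lem}\label{trees}
The weight system of $\dd$ sends each group-like series of Jacobi diagrams on $n$ strands, with rational coefficients, to $N(s)$ for some $s\in\GG$. It sends $\nu$ to $1$.
\end{lem}

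\begin{proof}
The logarithm of a group-like series is a combination of diagrams whose uni-trivalent graph is connected. Suppose that such a graph has a cycle. Its value then involves the trace of a nonempty product of operators $\ad y$ on $\dd$, and this vanishes by nilpotence.

Consider now a tree with $k+1$ legs. It has degree $k$. So in each term of its value one leg carries $\g$ and the other legs carry $\g^*$. Fix the leg which carries $\g$, and suppose that it lies on the $i$-th strand. Rooted at this leg, the tree is a Lie monomial of degree $k$ in the $X_j$, with values in the $i$-th copy of $\g$. It vanishes if $k>c$.

To put this term in normal order, we move the factor in $\g$ past the other factors on the $i$-th strand. Each commutator which arises is, up to sign, the trace of an endomorphism of $\g$ obtained by substituting $[Y,X_i]$ into one entry of the monomial. This endomorphism is nilpotent, so the commutator is zero. Therefore the logarithm is sent to $\rho(S)$ for some $S\in\LL_\Q^n$, and Lemma \ref{normal} applies.

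For $n=1$ the algebra $\LL_\Q$ is concentrated in degree one. Since $\nu$ has no term of degree one, it is sent to $1$.
\end{proof}

\subsection{A key lemma and the proof of the theorem}\label{s42}

By Lemma \ref{trees} we can write $z(\sigma)=N(s)$ with $s=e^S\in\GG$. Recall that $\ell=\exp\Lambda(\sigma)$.

\begin{lem}[cf. \cite{HM}]\label{key}
There is $u\in(\exp\LL_\Q)^n$ such that
\begin{equation}\label{keyeq}
\ell_i(u\cdot x)=u_i(x)\,s_i(x)\,u_i(T_sx)^{-1}\qquad(1\le i\le n).
\end{equation}
Equivalently, $s*v=v*\ell$ in $\GG$, where $v(x)=u(x)^{-1}$.
\end{lem}

For $Y\in\g^n$ put $\mathsf B_Y=\ad Y/(1-e^{-\ad Y})$. In the semidirect product $D^n$ we have
\[ \exp(Y+\tilde\eta)=\exp\Bigl(\frac{e^{\ad Y}-1}{\ad Y}\,\tilde\eta\Bigr)\exp Y. \]
It follows that, for $\eta\in(\g^*)^n$,
\begin{equation}\label{logeta}
\bigl\langle(X,\xi),\ \log(e^\eta e^Y)\bigr\rangle=\xi(Y)+\eta(\mathsf B_YX).
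\end{equation}

\begin{proof}[Proof of Theorem \ref{kont}]
Regard an element $b$ of the enveloping algebra as a distribution supported at $1\in D^n$. Then $\symb(b)(\varphi)$ is its value on the function $\exp\langle\varphi,\log(\cdot)\rangle$. By \eqref{logeta}, for $f\in A$ and $b\in U(\g^n)$, the symbol of $fb$ is the value of $b$ on the function
\[ e^Y\longmapsto f(\mathsf B_YX)\,e^{\xi(Y)}. \]
Put $Q(Y)=S(\mathsf B_YX)$. In multi-index notation we obtain
\[ \symb N(s)=\sum_\beta\frac1{\beta!}\,\partial_Y^\beta\Bigl(Q(Y)^\beta e^{\xi(Y)}\Bigr)\Big|_{Y=0}. \]
The coefficients of $Q$ have positive degree in $X$. The multivariable Lagrange formula of Good \cite{Good} therefore applies, and it evaluates this sum as
\[ \frac{e^{\xi(Y_*)}}{\det\bigl(1-dQ(Y_*)\bigr)},\qquad\text{where } Y_*=Q(Y_*). \]
Every Lie monomial of $Q$ which involves $Y$ has length at least two. So $dQ$ raises the lower central filtration, and the determinant is $1$. For the same reason, the equation
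\begin{equation}\label{fixed}
Y=S(\mathsf B_Yx)
\end{equation}
has a unique solution in $\LL_\Q^n$, and also in the $n$-th power of any quotient of $\LL_\Q$. Let $Y(\sigma)\in\LL_\Q^n$ be this solution. We have proved that $\symb z(\sigma)=\exp P_{Y(\sigma)}$.

It remains to compare $Y(\sigma)$ with $\Lambda(\sigma)$. Modulo $\JJ_S$ we have $[S_i,x_i]=0$, so that $\mathsf B_Sx=x$ and $T_sx=x$. The first equality says that $S$ solves \eqref{fixed} in the quotient. Hence $Y(\sigma)$ is obtained from $S$ by move (II).

Next, apply move (I) to $\Lambda(\sigma)$, with the $u$ of Lemma \ref{key}. By \eqref{keyeq} the result is the tuple
\[ \log\bigl(u_i^{-1}\,\ell_i(u\cdot x)\,u_i\bigr)=\log\bigl(s_i\,u_i(T_sx)^{-1}\,u_i(x)\bigr). \]
Since $T_sx\equiv x$, this tuple is congruent to $S$ modulo $\JJ_S$. So it too is obtained from $S$ by move (II). Therefore $Y(\sigma)$ and $\Lambda(\sigma)$ are $\Q$-equivalent.

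Finally, $\symb(z_k)$ is homogeneous of degree $k$ in $X$. Hence $I_\sigma(X,\xi)=\symb z(\sigma)(X,i\xi)$. This equals $e^{iW_\sigma}$, because $W_\sigma$ is linear in $\xi$. The last assertion follows from Proposition \ref{change}.
\end{proof}

\subsection{Proof of the key lemma}\label{s43}

Add a strand numbered $0$, and let $\epsilon:U(\dd)\to U(\g)$ be the homomorphism which kills $\g^*$. For a parenthesized tangle $T$ with $n+1$ labelled upward strands, let $z^0(T)$ be the result of applying $\epsilon$ to the $0$-th factor of $z(T)$. In normal order, $\epsilon$ sets $X_0=0$. So Lemma \ref{trees} and the deletion property in (Z2) give
\begin{equation}\label{factor}
z^0(T)=h_T(X)\,z(T\setminus0),\qquad h_T\in\exp\LL_\Q.
\end{equation}
Here $h_T(X)$ lies in $U(\g)\,\widehat\otimes\,A$, where $U(\g)$ is the $0$-th factor.

Let $T=\gamma\cup\sigma$, where $\gamma$ has the same endpoints as $\gamma_0$ and is bracketed outside the strands of $\sigma$. A chord with both ends on the strand $0$ places a factor from $\g^*$ on that strand, and so it is killed by $\epsilon$. By (Z1) and (Z4), $z^0(T)$ is unchanged by crossing changes of $\gamma$ with itself and by changes of its framing. Therefore $h_T$ depends only on the homotopy class of $\gamma$ in the exterior of $\sigma$. Writing $\gamma=\beta\gamma_0$ with $\beta\in\Pi$, we obtain a map
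\[ h:\Pi\longrightarrow\exp\LL_\Q,\qquad h(1)=1. \]

A word $w\in F$ is represented by a braid in which only the strand $0$ moves. By \eqref{factor}, the value of $z^0$ on this braid is an element $\theta(w)\in\exp\LL_\Q$. By (Z1), $\theta$ is a homomorphism, and $h(w)=\theta(w)$.

We claim that
\begin{equation}\label{hlambda}
h(\lambda_i)=\theta(w_i).
\end{equation}
Let $\mathcal I$ be the augmentation ideal of $\Q\Pi$. The group $\Pi$ is generated by the conjugates of the meridians. Hence $\mathcal I^{c+1}$ is spanned by products
\[ \beta(\mu_1-1)\cdots(\mu_{c+1}-1), \]
where $\beta\in\Pi$ and each $\mu_j$ is a conjugate of a meridian. Up to sign, such a product is the alternating sum of the resolutions of a path having $c+1$ double points with $\sigma$. By (Z4), the linear extension of $h$ sends it to an element of degree at least $c+1$ in $U(\g)\,\widehat\otimes\,A$. Now $\lambda_i-w_i\in\mathcal I^{c+1}$. So $\log h(\lambda_i)$ and $\log h(w_i)$ agree in degrees at most $c$, which proves \eqref{hlambda}.

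We now compute both sides of \eqref{hlambda}. Let $K_i$ be the parenthesized braid which moves the strand $0$ along $\kappa_i$, and ends with this strand bracketed together with the $i$-th one. We choose the final brackets so that deleting the strand $0$ leaves the identity tangle. Then $z^0(K_i)=u_i(X)$ for some $u_i\in\exp\LL_\Q$.

The braid of $m_i$ consists of $K_i$, a positive full twist of the strands $0$ and $i$, and $K_i^{-1}$. The chord between these two strands is sent by $\epsilon$ to $X_i\in\g\otimes A$. Hence $\theta(m_i)=u_ie^{x_i}u_i^{-1}$, and so
\[ \theta(w_i)=\ell_i(u\cdot x). \]

On the other hand, the tangle $\lambda_i\gamma_0\cup\sigma$ is $K_i\,(\Delta_i\sigma)\,K_i^{-1}$, where $\Delta_i$ doubles the $i$-th strand. Doubling followed by $\epsilon$ fixes $A$, and sends an element $Y$ of the $i$-th copy of $\g$ to $Y^{(0)}+Y^{(i)}$. By (Z2) we therefore have $z^0(\Delta_i\sigma)=s_i(X)N(s)$. Lemma \ref{normal} gives
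\[ h(\lambda_i)\,N(s)=u_i(X)\,s_i(X)\,N(s)\,u_i(X)^{-1}=u_i(X)\,s_i(X)\,u_i(T_sX)^{-1}N(s). \]
Together with \eqref{hlambda}, this proves \eqref{keyeq}. \qed

\section{Proofs of Theorems \ref{trace} and \ref{rigid}}

\subsection{Proof of Theorem \ref{trace}}\label{s51}

In the realization \eqref{mackey}, an element $\eta\in(\g^*)^n$ acts by $i\eta(X)$. So at $\hbar=-i$ each $f\in A$ acts as multiplication by $f(X)$. The series $N(s)$ is then, at the point $X$, the exponential series of the action of $S(X)$. Its sum is by definition the operator
\[ (U_s\Psi)(X)=s(X)\,\Psi(T_sX). \]
This operator is unitary by Lemma \ref{vol}, and $U_sU_{s'}=U_{s*s'}$. We put $U_\sigma=U_s$, where $z(\sigma)=N(s)$.

\begin{lem}\label{tr}
For $H\in\mathcal S$ we have
\[ \Tr\pi_\OO(H)=\int_\OO\Bigl(\int_{\g^n}H(X,e^Y)\,e^{i\xi(Y)}\,dY\Bigr)d\mu(X,\xi). \]
\end{lem}

\begin{proof}
Choose a Schwartz function $h$ on $D^n$ with
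\[ H(X,g)=\int h(e^\eta g)\,e^{i\eta(X)}\,d\eta, \]
so that $\pi_\OO(h)=\pi_\OO(H)$. By \eqref{logeta}, the inner integral in \eqref{kirillov} equals
\[ \int H(\mathsf B_YX,e^Y)\,e^{i\xi(Y)}\,dY. \]
This and the inner integral in the statement are both Schwartz functions of $(X,\xi)$. Integrate each of them over a coset of $\g_X^\perp$. By Fourier inversion, the integration in $Y$ becomes restricted to $\g_X$. There $\mathsf B_YX=X$, so the two results agree. The description of $\mu$ in \S3 completes the proof.
\end{proof}

For $s\in\GG$ and $H\in\mathcal S$, put
\[ H^s(X,g)=H\bigl(T_sX,\ s(X)^{-1}g\bigr),\qquad H^*(X,g)=\overline{H(g^{-1}\cdot X,\ g^{-1})}. \]
Both substitutions are polynomial automorphisms, so these operations are bijections of $\mathcal S$. A change of variables gives $U_s\pi_\OO(H)=\pi_\OO(H^s)$ and $\pi_\OO(H)^*=\pi_\OO(H^*)$.

Take $v$ from Lemma \ref{key}, and define $\alpha H=(((H^v)^*)^v)^*$. Then $\pi_\OO(\alpha H)=U_v\pi_\OO(H)U_v^{-1}$ for every $\OO$. Lemma \ref{key} also gives $U_\sigma=U_vU_\ell U_v^{-1}$. Hence
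\[ \Tr\bigl(U_\sigma\pi_\OO(\alpha H)\bigr)=\Tr\bigl(U_\ell\pi_\OO(H)\bigr)=\Tr\pi_\OO(H^\ell). \]
Apply Lemma \ref{tr} to $H^\ell$ and substitute $e^Y=\ell(X)g$. This gives the formula of the theorem. The inner integral is a partial Fourier transform of $H^\ell$, so it is a Schwartz function. \qed

\subsection{Proof of Theorem \ref{rigid}}

Put $\Lambda=\Lambda(\sigma)$ and $\Lambda'=\Lambda(\sigma')$. By Theorem \ref{kont} we may use these tuples in (iii) and (iv). The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv) are clear.

A finite sequence of moves over $\Q$ is defined over some $\Z[1/N]$. So (iii) implies (ii), by Proposition \ref{change} and Theorem \ref{finite}. A finite sequence of moves over $\R$ is defined over a finitely generated $\RR$-subalgebra of $\R$. Such an algebra has a homomorphism to a number field, and hence homomorphisms to $\F_p$ for infinitely many $p$. In the same way, (iv) implies (i).

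It remains to prove (i)$\Rightarrow$(iii). Put $\qq=\LL_\RR/\JJ_\Lambda$ and $\qq'=\LL_\RR/\JJ_{\Lambda'}$. After inverting an integer $N$, both are free modules of finite rank. Consider the following equations for $u\in(\exp\qq)^n$:
\begin{equation}\label{system}
\Lambda'_i(u\cdot x)=\Ad_{u_i}\Lambda_i(x)\qquad(1\le i\le n).
\end{equation}
They form a finite polynomial system over $\Z[1/N]$.

Take a prime $p\nmid N$ as in (i), and let $G=\exp(\qq\otimes\F_p)$. The assignment $m_i\mapsto e^{x_i}$ defines a homomorphism from the group of $L$ to $G$. Its peripheral pairs are $(e^{x_i},e^{\Lambda_i})$. The functions $\chi_\OO$ span the invariant functions on commuting pairs. So (i) implies that $L$ and $L'$ have the same number of homomorphisms to $G$ with prescribed conjugacy classes of peripheral pairs. In particular, $L'$ has a homomorphism whose $i$-th pair is conjugate to $(e^{x_i},e^{\Lambda_i})$ for every $i$. This says that \eqref{system} is solvable over $\F_p$. As this holds for infinitely many $p$, the system is solvable over $\overline\Q$, by the Nullstellensatz.

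We now descend to $\Q$. A solution $u$ over $\overline\Q$ defines a homomorphism
\[ \beta_u:\qq'\otimes\overline\Q\longrightarrow\qq\otimes\overline\Q,\qquad x_i\longmapsto\Ad_{u_i}x_i. \]
It is surjective modulo commutators, and hence surjective. Exchanging $L$ and $L'$ shows that the two algebras have the same dimension. Thus $\beta_u$ is an isomorphism.

Let $\mathbb U$ be the variety of solutions of \eqref{system} with $\Lambda'$ replaced by $\Lambda$. It is an algebraic group under $v\circ v'=\beta_v(v')\,v$. The map $v\mapsto(v^{-1},\beta_v)$ embeds it in the semidirect product of $(\exp\qq)^n$ with the group of automorphisms of $\qq$ which are trivial modulo commutators. Therefore $\mathbb U$ is unipotent.

The formula $v\circ u=\beta_v(u)\,v$ defines an action of $\mathbb U$ on the solutions of \eqref{system}. This action is simply transitive. Indeed, given solutions $u$ and $u'$, put $\beta=\beta_{u'}\beta_u^{-1}$. Then $v=\beta(u)^{-1}u'$ lies in $\mathbb U$, has $\beta_v=\beta$, and is the only element with $v\circ u=u'$. A torsor under a unipotent group over $\Q$ has a rational point \cite[III.2.1]{Ser}. So \eqref{system} has a rational solution.

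Lift this solution to $u\in(\exp\LL_\Q)^n$. Move (I) with this $u$ takes $\Lambda'$ to a tuple which is congruent to $\Lambda$ modulo $\JJ_\Lambda$. That tuple is obtained from $\Lambda$ by move (II), and (iii) follows. \qed

\section{Some calculations}

\begin{exa}[The Hopf link]\label{hopf}
For the positive Hopf link with zero framings, $\Lambda(\sigma)\equiv(x_2,x_1)$ modulo commutators. The commutator ideal is $\JJ_{(x_2,x_1)}$. So, by move (II), for every $\g$ we may use the polynomial
\[ \xi_1(X_2)+\xi_2(X_1)=\langle\varphi_1,\varphi_2\rangle . \]

For instance, let $\g$ be the Heisenberg algebra, with $[e_1,e_2]=e_3$. Write $X=(a,b,z)$, and let $\xi^1,\xi^2,\xi^3$ be the coordinates of $\xi$. An orbit with $(a,b)\ne0$ is an affine plane, obtained by fixing $a$, $b$, $\gamma=\xi^3$ and $h=\xi(X)$. Take two such orbits, with parameters $(a,b,\gamma,h)$ and $(a',b',\gamma',h')$. Summing over $\xi$ forces $(a',b')=t(a,b)$ for some $t\neq0$. The polynomial then becomes
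\[ th+t^{-1}h'+(\gamma'-t\gamma)(z-t^{-1}z'). \]
Hence over $\F_q$ the invariant is $q^2\psi(th+t^{-1}h')$ if $(a',b',\gamma')=t(a,b,\gamma)$ for some $t$, and is zero otherwise. Over $\R$ the same elimination gives the same phase and the same constraints. The integrand is then constant along the product of the orbits, whose volume is infinite. This is why Theorem \ref{trace} uses test functions.
\end{exa}

\begin{exa}[Links with deep longitudes]
Suppose that $L$ has zero framings and that its Milnor invariants of length at most $c$ vanish. Then $\Lambda(\sigma)$ is homogeneous of degree $c$, and its coefficients are given by the Milnor invariants of length $c+1$. The value $\Lambda(\sigma)(X)$ is central and depends only on $X$ modulo commutators. So $P_\sigma$ is constant on $\OO$, and
\[ \langle L\rangle_G=\prod_i|\OO_i|^{1/2}\cdot\psi\bigl(P_\sigma(\varphi)\bigr)\qquad(\varphi\in\OO). \]
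The Chern-Simons integrand is the constant $e^{iP_\sigma(\varphi)}$ on $\OO$. For Brunnian links with $c+1$ components, this recovers the dependence on Milnor invariants proved in \cite{NPQ}, for the groups considered here. The Borromean rings with $c=2$ give
\[ P_\sigma=\pm\langle\varphi_1,[\varphi_2,\varphi_3]\rangle, \]
and the Whitehead link with $c=3$ gives
\[ P_\sigma=\pm\tfrac12\bigl\langle[\varphi_1,\varphi_2],[\varphi_1,\varphi_2]\bigr\rangle. \]
The signs depend on the choice of orientations or of mirror image.
\end{exa}

\end{document}
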